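\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\si}{\sigma}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Li--Watson theorem]{A short proof of the Li--Watson theorem on genus one open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Watson showed that an L-space containing a genus one fibred knot has non-left-orderable fundamental group. We give a short proof by following the signs of two generators through the Dehn twists that make up the monodromy. The only substantial input is Baldwin's list of these L-spaces.
\end{abstract}

\maketitle

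A \emph{left order} on a group is a total order such that $g<g'$ implies $fg<fg'$ for all $f,g,g'$. A non-trivial group that has one is called \emph{left-orderable}. Boyer, Gordon and Watson conjectured that an irreducible rational homology sphere is an L-space exactly when its fundamental group is not left-orderable \cite{BGW}. This note gives a new proof of the following instance, which answered a question of Baldwin.

\begin{theorem}[Li--Watson \cite{LW}]\label{thm:main}
Suppose that the closed, connected, orientable three-manifold $Y$ has an open book decomposition with genus one pages and connected binding. If $Y$ is an L-space, then $\pi_1(Y)$ is not left-orderable.
\end{theorem}

Here an \emph{L-space} is a rational homology sphere for which $\HFhat(Y)$ has rank $|H_1(Y;\bZ)|$. As in \cite{LW}, this hypothesis enters only through Baldwin's list of the possible monodromies \cite{Baldwin} (see Section \ref{sec:Baldwin}), a result that does not involve orders. From there Li and Watson pass to link diagrams. Their main case is a sequence of six lemmas on Greene's white graph presentation \cite{Greene}, which has arbitrarily many generators. For the other cases they call on the non-left-orderability theorem for two-fold branched covers of alternating links \cite{BGW} and on the geometry of Seifert fibred spaces.

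We need none of these tools. The page supplies two generators $(x,y)$ of $\pi_1(Y)$, and each twist $\si_1$ or $\si_2^{-1}$ replaces one of them by the product $xy$. After a normalization, the first generator never decreases under these moves. This observation and two identities for the full twist dispose of all the pseudo-Anosov and reducible monodromies together (see Proposition \ref{prp:words}). The periodic ones take a further paragraph (see Proposition \ref{prp:periodic}).

The two-fold branched cover of a quasi-alternating link is an L-space \cite{OSz}, and that of a closed three-braid has an open book as in Theorem \ref{thm:main} \cite[Section 2]{Baldwin}. So we also recover:

\begin{corollary}[\cite{LW}]
The two-fold branched cover of a quasi-alternating closed three-braid has non-left-orderable fundamental group.
\end{corollary}

The idea of obstructing orders by examining the signs of the generators of the fibre is not new. It goes back to Roberts, Shareshian and Stein \cite{RSS} and to Roberts and Shareshian \cite{RS}, whose work is the closest in method to ours. The latter treat a range of Dehn fillings of punctured torus bundles whose monodromy has trace less than $-2$ (see the account of \cite[Corollary 1.5]{RS} in \cite{IN}), and this overlaps with case (B) below. Case (A) concerns alternating links, for which general arguments are given in \cite{BGW,Greene,Ito}. In case (C) we use the familiar fact that a root of a central element has the same sign as all of its conjugates; compare \cite[Section 3.3]{Ito}. Boyer and Hu \cite{BH} established the converse of Theorem \ref{thm:main} for irreducible $Y$, and they quote \cite{LW} for the direction treated here.

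\section{On Baldwin's list}\label{sec:Baldwin}

Let $T$ be a genus one surface with one boundary component. Its mapping class group is the braid group $B_3$, where $\si_1$ and $\si_2$ are right-handed Dehn twists about two curves that meet once. Put
\[\Delta=\si_1\si_2\si_1,\qquad h=\Delta^2=\si_2\si_1^2\si_2\si_1^2.\]
The full twist $h$ is central, and conjugation by $\Delta$ exchanges $\si_1$ and $\si_2$. Write $Y_\phi$ for the manifold with open book $(T,\phi)$. Up to homeomorphism, it is unchanged when $\phi$ is conjugated or inverted.

\begin{theorem}[Baldwin {\cite[Corollary 2.3 and Theorem 4.1]{Baldwin}}]\label{thm:Baldwin}
Every L-space with an open book of page $T$ is homeomorphic to $Y_\phi$ for one of the following $\phi$:
\begin{itemize}
\item[(1)] $h^d\si_1\si_2^{-a_1}\cdots\si_1\si_2^{-a_n}$, with $d\in\{-1,0,1\}$ and the $a_i\ge0$ not all zero;
\item[(2)] $h^d\si_2^m$, with $d=\pm1$ and $m\in\bZ$;
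\item[(3)] $h^d\si_1^{-m}\si_2^{-1}$, with $d\in\{-1,0,1,2\}$ and $m\in\{1,2,3\}$.
\end{itemize}
\end{theorem}

Call a possibly empty word in the two letters $\si_1$ and $\si_2^{-1}$ \emph{alternating}.

\begin{lemma}\label{lem:list}
Up to conjugation and inversion, each $\phi$ in Theorem \ref{thm:Baldwin} has one of the following forms:
\begin{itemize}
\item[(A)] $w$, an alternating word in which both letters occur;
\item[(B)] $h^{-1}w$, with $w$ any alternating word;
\item[(C)] $h^d\si_1^{-m}\si_2^{-1}$, with $d\in\{-1,0\}$ and $m\in\{1,2,3\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugation by $\Delta$ turns the inverse of an alternating word into an alternating word. In particular, every power of $\si_2$ is conjugate to an alternating word. Inverting $\phi$ when $d=1$ therefore brings types (1) and (2) to the form (A) or (B). The inverse of a braid of type (3) is
\[h^{-d}\si_2\si_1^m=h^{1-d}\si_1^{-2}\si_2^{-1}\si_1^{m-2},\]
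which is conjugate to $h^{1-d}\si_1^{-(4-m)}\si_2^{-1}$. So we may take $d\le0$.
\end{proof}

\section{On the action of the monodromy on pairs}\label{sec:pairs}

Take a base point on $\partial T$. The group $\pi_1(T)$ has a standard free basis $a,b$ in which the two twists are
\[\si_1\colon\ a\mapsto a,\ \ b\mapsto ab,\qquad\qquad \si_2\colon\ a\mapsto ab^{-1},\ \ b\mapsto b.\]
(View $T$ as a disc with two interlaced bands, and let $a$ and $b$ run once over one band each. The first twisting curve is parallel to $a$ and crosses $b$ on its way out from the base point. The second is parallel to $b$ and crosses $a$ on its way back.)

For a group $G$, identify a homomorphism $\pi_1(T)\to G$ with the pair $(x,y)$ of images of $a$ and $b$. Precomposition gives a right action of $B_3$ on $G\times G$ that fixes $(1,1)$ and satisfies
\begin{equation}\label{eq:moves}
(x,y)\cdot\si_1=(x,xy),\qquad (x,y)\cdot\si_2^{-1}=(xy,y).
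\end{equation}
By van Kampen's theorem, $\pi_1(Y_\phi)$ is the quotient of $\pi_1(T)$ by the relations $\phi_*(g)=g$. Hence \emph{$\pi_1(Y_\phi)$ is generated by a pair that is fixed by $\phi$}.

From \eqref{eq:moves} we get $(x,y)\cdot\Delta=(xy^{-1}x^{-1},x)$. Applying this twice gives $(x,y)\cdot h=(u,v)$, where $v=xy^{-1}x^{-1}$ and $u=vx^{-1}v^{-1}$. Thus $x=vxy$ and $v=uvx$, while $ux=v(x^{-1}v^{-1}x)=vy$. We record this as follows: whenever $(u,v)=(x,y)\cdot h$,
\begin{equation}\label{eq:twist}
ux=vy\qquad\text{and}\qquad x=vxy=uvx^2y.
\end{equation}

We will use three immediate properties of left orders. The reverse of a left order is a left order. A product of elements $\ge1$ is $\ge1$, with equality only if every factor is $1$. In particular, $g^k$ has the same sign as $g$ for all $k\ge1$.

\begin{proposition}\label{prp:words}
If $G$ is left-orderable and $\phi$ has the form \textup{(A)} or \textup{(B)}, then $(1,1)$ is the only pair in $G\times G$ fixed by $\phi$.
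\end{proposition}

Let $n$ be the length of the alternating word $w$ in $\phi$. Given a pair $(x,y)$, write $(x_i,y_i)$ for its image under the first $i$ letters of $w$, where $0\le i\le n$.

\begin{lemma}\label{lem:signs}
If $\phi$ fixes a pair other than $(1,1)$, then such a pair $(x,y)$ and a left order on $G$ can be chosen so that either
\[\textup{(i)}\ \ x_i\ge1\text{ and }y_i\ge1\text{ for all }i,\qquad\text{or}\qquad\textup{(ii)}\ \ x_i<1<y_i\text{ for all }i.\]
In both cases $x_0\le x_1\le\dots\le x_n$.
\end{lemma}

\begin{proof}
Begin with any such pair and any left order. Suppose that for some $j$ the elements $x_j,y_j$ are both $\ge1$ or both $\le1$. Reversing the order if necessary, assume that both are $\ge1$. The moves \eqref{eq:moves} preserve this property, so it holds for $(x_n,y_n)=(x,y)\cdot w$. This pair is again different from $(1,1)$, and it is fixed by $\phi$ because $w$ commutes with $\phi$. Taking it as the starting pair gives (i).

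Otherwise every $(x_i,y_i)$ has one positive and one negative entry. Each move leaves one entry alone, so the negative entry is always in the same position. This gives (ii), after reversing the order if necessary.

Finally, $x_{i+1}$ is $x_i$ or $x_iy_i$, and $y_i\ge1$, so $x_i\le x_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:words}]
Suppose not, and choose $(x,y)\neq(1,1)$ and an order as in Lemma \ref{lem:signs}.

{\bf Case (A).} Here $(x_n,y_n)=(x,y)$, so by monotonicity every $x_i$ equals $x$. Then $y=y_n=x^ky$, where $k\ge1$ counts the letters $\si_1$ in $w$. Hence $x=1$, and so every $y_i$ equals $y$. At a letter $\si_2^{-1}$ we now have $x=xy$. Thus $y=1$ as well, a contradiction.

{\bf Case (B).} Here $(x_n,y_n)=(x,y)\cdot h=(u,v)$. Alternative (ii) would give $ux<1<vy$, contrary to \eqref{eq:twist}. So (i) holds, and $x,y,u,v\ge1$. By \eqref{eq:twist} and monotonicity,
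\[x=u\,(vx^2y)\ \ge\ u\ \ge\ x.\]
Hence $vx^2y=1$, which forces $x=y=1$, a contradiction.
\end{proof}

\section{The periodic case and the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prp:periodic}
If $G$ is left-orderable and $\phi$ has the form \textup{(C)}, then $(1,1)$ is the only pair in $G\times G$ fixed by $\phi$.
\end{proposition}

\begin{proof}
Let $(x,y)$ be a fixed pair. We may assume that $x$ and $y$ generate $G$. By \eqref{eq:moves},
\[(x,y)\cdot\si_1^{-m}\si_2^{-1}=(x^{1-m}y,\ x^{-m}y).\]
If $d=0$, this pair equals $(x,y)$. Then $x^m=1$, so $x=1$, and the first entry gives $y=1$.

If $d=-1$, it equals $(u,v)=(x,y)\cdot h$, and the identities $ux=vy$ and $x=vxy$ of \eqref{eq:twist} become
\begin{equation}\label{eq:polyhedral}
xyx=y^2,\qquad yxy=x^{m+1}.
\end{equation}
If $x=1$ then $y=1$, so suppose that $x\ne1$ and choose a left order with $x>1$. By \eqref{eq:polyhedral} we have $y^3=(yx)^2=x^{m+2}$, so this positive element is central. It is the $(m+2)$-th power of each conjugate of $x$, and therefore every conjugate of $x$ is positive.

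Let $r=yxy^{-1}$. The first relation in \eqref{eq:polyhedral} says that $y=xr$, and the two relations together give
\[r^{m+1}=y(yxy)y^{-1}=y^2x=xyx^2=x^2rx^2.\]
Conjugation by $yx$ sends $x$ to $r$, and it exchanges the two because $(yx)^2$ is central. So $x^{m+1}=r^2xr^2$ also. Since $m+1\le4$, we obtain
\[x^4\ <\ x^4(x^{-2}rx^2)=r^{m+1}\ \le\ r^4\ <\ r^4(r^{-2}xr^2)=x^{m+1}\ \le\ x^4,\]
which is absurd.
\end{proof}

\begin{remark}
For $m=1,2,3$ the relations \eqref{eq:polyhedral} are the classical presentations of the binary tetrahedral, octahedral and icosahedral groups; the proof does not use that these groups are finite. The bound on $m$ is sharp, since for $m=4$ the relations have the solution $(x,y)=(1,2)$ in the additive group $\bZ$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Baldwin} and Lemma \ref{lem:list}, we may take $Y=Y_\phi$ with $\phi$ of the form (A), (B) or (C). The group $\pi_1(Y)$ is generated by a pair fixed by $\phi$. If $\pi_1(Y)$ were left-orderable, that pair would be $(1,1)$ by Proposition \ref{prp:words} or Proposition \ref{prp:periodic}. Then $\pi_1(Y)$ would be trivial, and the trivial group is not left-orderable.
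\end{proof}

\end{document}
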